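# Optimal size and frequency of classical circuits that simulate quantum systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the trade-off between size and operating frequency when an electrical network with no gyrators, transformers or active elements simulates an arbitrary $n$-level quantum system exactly. The quantum state is stored in $N\ge4n$ node voltages by a linear map that does not depend on the Hamiltonian $H$. The least carrier frequency that serves every $H$ is, up to absolute constants, $\|H\|\big(1+\sqrt{n/\log(N/n)}\big)$. It is attained by $LC$ tanks coupled through positive inductors, and no $RLC$ network of any topology does better. The construction extends to time-dependent Hamiltonians, and Born's rule is read from instantaneous signals.

## 1. Introduction

Caruso [1], building on [2], proposed to reproduce the Schrödinger evolution of an $n$-level system with $n$ $LC$ tanks joined by an interaction network. That network comes from general multiport synthesis, so it may contain gyrators and ideal transformers. The Hamiltonian is constant, and the explicit formulas require $\mathrm{Re}\,H$ and $\mathrm{Im}\,H$ to commute. Hermiticity does not imply this, as $H=\sigma_2+\sigma_3$ shows.

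Other exact correspondences also use special couplings. Skinner [3], extending Briggs and Eisfeld [4], maps any Hamiltonian to $2n$ oscillators with couplings of both signs. The circuits of Cressman and Sarpeshkar [5] use controlled current sources.

Such elements can be avoided by representing each level with several nodes of different phases. This is standard in topological circuits [6–8], and Babbush *et al.* [9] use a similar doubling to obtain positive springs. Combined with [3], it gives an exact $LC$ simulator with $4n$ nodes, recalled in Section 4. That simulator must oscillate up to order $\sqrt n$ times faster than the system it represents. To our knowledge, neither a way to reduce this factor nor a lower bound on it was known.

Here we obtain both, and they match for every $N\ge4n$. We construct networks whose carrier decreases as nodes are added, until it no longer depends on $n$. We then prove that no other choice of encoding, topology or element values improves on them by more than a constant factor. Section 3 states the result, Sections 4 and 5 prove it, and Section 6 writes out the circuit for a qubit.

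## 2. Quantum systems in finite dimension

Let $\psi(t)\in\mathbb C^n$ satisfy $i\dot\psi=H\psi$, with $H$ Hermitian and possibly time dependent. We choose the unit of time so that the operator norm satisfies $\|H\|\le1$.

A shift of the energy by $\omega\ge0$ changes only a global phase. The vector $\chi=e^{-i\omega t}\psi$ obeys $i\dot\chi=\Omega\chi$, where $\Omega=\omega I+H$. We call $\omega$ the *carrier*.

Put $m=2n$ and $x=(\mathrm{Re}\,\chi,\mathrm{Im}\,\chi)\in\mathbb R^m$. Let $J$ and $\Omega_{\mathbb R}$ be the real $m\times m$ matrices that represent multiplication by $i$ and by $\Omega$. Then $J^2=-I$, the matrix $\Omega_{\mathbb R}$ is symmetric and commutes with $J$, and $\|\Omega_{\mathbb R}-\omega I\|\le1$. The Schrödinger equation becomes

$$\dot x=-J\Omega_{\mathbb R}\,x. \tag{1}$$

For constant $H$ it implies $\ddot x=-\Omega_{\mathbb R}^2x$.

Below, $\|\cdot\|_F$ is the Frobenius norm and $\lesssim$ denotes an inequality up to an absolute constant.

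## 3. Classical networks that simulate quantum systems

Consider a connected network of positive capacitors, resistors and inductors, without mutual inductance, on nodes $1,\dots,N$ and a ground node $0$. Its node voltages obey

$$C\ddot V+G\dot V+KV=0. \tag{2}$$

Each of $C,G,K$ is a *network matrix*, that is, a matrix of the form

$$\sum_{0\le a<b\le N}w_{ab}\,(e_a-e_b)(e_a-e_b)^{\mathsf T},\qquad w_{ab}\ge0,\quad e_0=0. \tag{3}$$

The weights are the capacitances, conductances and inverse inductances, respectively. Equivalently, a network matrix is symmetric, with nonpositive off-diagonal entries and nonnegative row sums. Connectedness means that $C+G+K$ is positive definite. Internal nodes met only by inductors can be removed by the star–mesh transformation and need not be counted.

An *encoding* is a nonzero real $N\times m$ matrix $F$. The network *simulates* a constant $H$ with encoding $F$ and carrier $\omega$ if

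$$V(t)=Fx(t)$$

solves (2) for every initial quantum state. The choice $F=(I\;\;0)$ is the port-voltage convention of [1]. The choices in [3] and [6–8] are also encodings in this sense.

The topology and the element values may depend on $H$, but $F$ may not. Otherwise one could diagonalize $H$ beforehand and use $n$ uncoupled tanks, and the encoding would be doing the simulation.

Let $\omega_*(n,N)$ be the infimum of the carriers $\omega>1$ for which one encoding with at most $N$ nodes serves every Hermitian $H$ with $\|H\|\le1$. The condition $\omega>1$ makes $\Omega$ positive definite.

**Theorem.** *There are absolute constants $c_1,c_2>0$ such that, for all $n\ge1$ and $N\ge4n$,*

$$c_1\Big(1+\sqrt{\frac{n}{\log(N/n)}}\Big)\le\omega_*(n,N)\le c_2\Big(1+\sqrt{\frac{n}{\log(N/n)}}\Big). \tag{4}$$

*The upper bound is attained by grounded $LC$ tanks coupled only by inductors, with all of $x_1,\dots,x_{2n}$ among the node voltages. If the positive inductances and capacitances may vary in time, the same encoding and carrier simulate every piecewise continuous $H(t)$ with $\|H(t)\|\le1$, with node fluxes in place of voltages.*

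In these networks Born's rule reads

$$|\psi_j(t)|^2=x_j(t)^2+x_{n+j}(t)^2.$$

For constant $H$, all eigenvalues of $\Omega$ are positive, so $x_{n+j}$ is, up to sign, the Hilbert transform of $x_j$. This recovers the envelope rule of [1].

## 4. Synthesis of the networks

### 4.1 From nonnegative weights to circuits

Write $f_a\in\mathbb R^m$ for the transpose of row $a$ of $F$, and fix numbers $\mu_a>0$. We say that $(F,\mu)$ has *cost* $\Lambda\ge1$ if, for every real symmetric $B$, there is a symmetric matrix $W$ with nonnegative entries such that

$$\sum_bW_{ab}f_b=-\mu_aBf_a,\qquad \sum_bW_{ab}\le\Lambda\|B\|\,\mu_a\qquad\text{for all }a. \tag{5}$$

**Lemma 1.** *If $(F,\mu)$ has cost $\Lambda$, then every carrier $\omega\ge6\Lambda$ serves all constant and all piecewise continuous Hamiltonians of norm at most one.*

*Proof.* Let $M=\mathrm{diag}(\mu_a)$. For $A=I+B$ with $\|B\|\le1/(2\Lambda)$, put $\Gamma(A)=M-W$. The row sums of $W$ are at most $\mu_a/2$. Hence $\Gamma(A)$ is a positive definite network matrix, and (5) gives

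$$\Gamma(A)F=MFA. \tag{6}$$

Suppose first that $H$ is constant. Then $\|\Omega_{\mathbb R}^2/\omega^2-I\|\le3/\omega\le1/(2\Lambda)$, so we may take

$$C=M,\qquad G=0,\qquad K=\omega^2\,\Gamma(\Omega_{\mathbb R}^2/\omega^2).$$

By (6), $KF=CF\Omega_{\mathbb R}^2$, and $V=Fx$ solves (2). Node $a$ carries a tank with capacitance $\mu_a$ and inverse inductance $\omega^2(\mu_a-\sum_bW_{ab})>0$. Distinct nodes $a,b$ are joined by the inverse inductance $\omega^2W_{ab}$.

For time-dependent $H$ we first make $\Gamma$ continuous. Choose a polytope of symmetric matrices $B$ between the balls of radii $1/(4\Lambda)$ and $1/(2\Lambda)$. Triangulate it, choose $W$ at the vertices, and interpolate linearly. This preserves nonnegativity, symmetry, the row-sum bound $\mu_a/2$ and (6).

Both $\Omega_{\mathbb R}/\omega$ and $\omega\Omega_{\mathbb R}^{-1}$ are within $1/(\omega-1)\le1/(4\Lambda)$ of $I$. We may therefore set

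$$K(t)=\omega\,\Gamma\big(\Omega_{\mathbb R}(t)/\omega\big),\qquad C(t)=\omega^{-1}\,\Gamma\big(\omega\,\Omega_{\mathbb R}(t)^{-1}\big).$$

The node fluxes $\phi$ and node charges $q$ of this network obey $q=C(t)\dot\phi$ and $\dot q=-K(t)\phi$. Take $\phi=Fx$ and $q=-MFJx$. By (1) and (6),

$$C\dot\phi=MF\Omega_{\mathbb R}^{-1}(-J\Omega_{\mathbb R}x)=q,\qquad \dot q=-MF\Omega_{\mathbb R}x=-K\phi .$$

Both circuit equations hold, with no rotating-wave or adiabatic approximation. ∎

The known four-subnode scheme fits this form. Take the $2m=4n$ vectors $\pm e_j$ with $\mu_a=1$, and put

$$W_{(j,s),(l,s')}=\max(-ss'B_{jl},\,0),\qquad s,s'=\pm1. \tag{7}$$

The first identity in (5) holds, and the row sums equal $\sum_l|B_{jl}|\le\sqrt m\,\|B\|$. The cost is thus $\sqrt m$.

To lower the cost we treat coordinates in blocks of size $k$. The next lemma handles one pair of blocks, and the following one chooses the blocks.

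### 4.2 A finite distribution with exact linear regressions

**Lemma 2.** *For each $k\ge2$ there are a number $\theta>1/5$ and a probability distribution $\pi$ on at most $9^k$ points of $\mathbb R^k$, all with nonzero coordinates, with the following property. For every real $k\times k$ matrix $T$ with $\|T\|\le1$, there is a random pair $(z,z')$, each of law $\pi$, such that*

$$\mathbb E[z'\mid z]=\theta^2Tz,\qquad \mathbb E[z\mid z']=\theta^2T^{\mathsf T}z'. \tag{8}$$

*Proof.* Let $u$ be uniform on the sphere of radius $\sqrt k$. The main step is a random rounding $z$ of $u$ satisfying both

$$\mathbb E[z\mid u]=\theta u\qquad\text{and}\qquad\mathbb E[u\mid z]=\theta z. \tag{9}$$

*A first rounding.* Almost surely $u$ lies in an open unit cube of the integer lattice. Let $\bar u$ be its conditional mean given that cube. Cubes that meet the sphere lie in the ball of radius $2\sqrt k$, whose volume is less than $9^k$. So $\bar u$ takes at most $9^k$ values. Each cube lies in one orthant, so $\mathrm{sgn}\,\bar u=\mathrm{sgn}\,u$ coordinatewise.

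Define

$$a=\mathbb E|u_1|,\qquad v=\mathbb E(u_1-\bar u_1)^2,\qquad b=\sqrt{a^2+v},\qquad\delta=b-a,$$

and put

$$y=\bar u+\delta\,\mathrm{sgn}\,u,\qquad r=u-y.$$

Since $|u_i-\bar u_i|\le1$ and $0\le\delta\le\sqrt v\le1$, we have $|r_i|\le2$. Moreover,

$$\mathbb E[u\mid y]=y-\delta\,\mathrm{sgn}\,y,\qquad\mathbb E|y_i|=b,\qquad\mathbb E[u_1r_1]=v-\delta a=\delta b. \tag{10}$$

Let $\pi$ be the law of $y$. It is invariant under signed permutations of the coordinates.

*A correction with the same law.* Given $u$, draw independent signs $h_i=\pm1$ with means $r_i/2$. The joint law of $(u,h)$ is invariant under signed permutations. Hence $h$ is uniform on $\{\pm1\}^k$, and $\mathbb E[u\mid h]$ is a constant multiple of $h$. By (10), the constant is $\mathbb E[u_1h_1]=\delta b/2$.

Let $y^*$ have law $\pi$, independently of $(u,h)$, and define $\tilde y_i=h_i|y_i^*|$. Then $\tilde y$ also has law $\pi$, and

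$$\mathbb E[\tilde y\mid u]=\frac b2\,r,\qquad\mathbb E[u\mid\tilde y]=\frac{\delta b}2\,\mathrm{sgn}\,\tilde y. \tag{11}$$

*The mixture.* Set $\theta=b/(b+2)$, so that $(1-\theta)b/2=\theta$. Using an independent coin, let $z=y$ with probability $\theta$ and $z=\tilde y$ otherwise. Then $z$ has law $\pi$, and

$$\mathbb E[z\mid u]=\theta y+\theta r=\theta u.$$

Because $y$ and $\tilde y$ have the same law, the coin is independent of $z$. Thus (10) and (11) give

$$\mathbb E[u\mid z]=\theta(z-\delta\,\mathrm{sgn}\,z)+\theta\delta\,\mathrm{sgn}\,z=\theta z.$$

This proves (9). Since $\mathbb Eu_1^2=1$ and $\mathbb Eu_1^4\le3$, Hölder's inequality gives $b\ge a\ge1/\sqrt3$. Therefore $\theta>1/5$.

*The coupling.* In a singular value decomposition of $T$, replace each singular value by a random sign with that mean. This produces a random orthogonal matrix $O$ with $\mathbb EO=T$, which we take independent of $u$. The vector $u'=Ou$ is uniform on the sphere and is also independent of $O$.

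Round $u$ to $z$ and $u'$ to $z'$ with independent randomness. By (9),

$$\mathbb E[z'\mid z]=\theta\,\mathbb E[Ou\mid z]=\theta^2Tz.$$

The same computation with $u=O^{\mathsf T}u'$ gives the other identity in (8). ∎

### 4.3 A fixed family of blocks

**Lemma 3.** *For $2\le k\le m$ there are $9m$ real $m\times k$ matrices $R_\beta$ such that, for every real $m\times k$ matrix $X$,*

$$\sum_\beta R_\beta R_\beta^{\mathsf T}=I,\qquad\|R_\beta\|\le\frac3{\sqrt k},\qquad\sum_\beta\|R_\beta^{\mathsf T}X\|\le35\sqrt m\,\|X\|. \tag{12}$$

*Among them are the matrices $(k+1)^{-1/2}e_je_1^{\mathsf T}$, $j=1,\dots,m$.*

*Proof.* We use the following standard Gaussian estimates [10].

- A $p\times q$ standard Gaussian matrix with $p\le q$ has mean norm at most $\sqrt q+\sqrt p$.
- Its norm exceeds $\sqrt q+\sqrt p+\tau$ with probability at most $e^{-\tau^2/2}$. The same bound holds for the event that its least singular value is below $\sqrt q-\sqrt p-\tau$.
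- An $L$-Lipschitz function of a standard Gaussian vector exceeds its mean by $\tau$ with probability at most $e^{-\tau^2/2L^2}$.

Let $Y_1,\dots,Y_{8m}$ be independent standard Gaussian $m\times k$ matrices, and let $S=\sum_\beta Y_\beta Y_\beta^{\mathsf T}$.

Apply the singular value estimate to $(Y_1\cdots Y_{8m})$ with $\tau=\sqrt{8mk}/4$. It gives $S\succeq2mk\,I$, except with probability $e^{-mk/4}\le e^{-1}$. Also $\|Y_\beta\|\le4\sqrt m$ for all $\beta$, except with probability $8me^{-2m}<0.3$.

For fixed $X$ with $\|X\|\le1$, the sum $\sum_\beta\|Y_\beta^{\mathsf T}X\|$ has mean at most $16m\sqrt k$ and is $\sqrt{8m}$-Lipschitz in the Gaussian entries. It exceeds $24m\sqrt k$ with probability at most $e^{-4mk}$. The unit ball of the operator norm has a $\tfrac12$-net with at most $5^{mk}$ points, and the sum is a seminorm in $X$. Hence

$$\sum_\beta\|Y_\beta^{\mathsf T}X\|\le48m\sqrt k\,\|X\|\quad\text{for all }X,$$

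except with probability $(5e^{-4})^{mk}<0.01$.

The three failure probabilities add up to less than one, so we may fix an outcome that avoids them all. The matrices $R_\beta=S^{-1/2}Y_\beta$ then satisfy (12), with $34$ in place of $35$.

Adjoin the $m$ matrices $k^{-1/2}e_je_1^{\mathsf T}$. They add at most $k^{-1/2}\sqrt m\,\|X\|_F\le\sqrt m\,\|X\|$ to the last sum in (12), and they add $I/k$ to the first. Dividing all the matrices by $\sqrt{1+1/k}$ finishes the proof. ∎

### 4.4 The interaction network

Take one node for each pair $(\beta,\zeta)$, where $\beta$ indexes the blocks of Lemma 3 and $\zeta$ lies in the support of $\pi$. Set

$$f_{(\beta,\zeta)}=R_\beta\zeta,\qquad\mu_{(\beta,\zeta)}=\pi(\zeta).$$

There are at most $9m\cdot9^k$ nodes, and these data do not depend on $H$.

Given a symmetric $B$, define

$$T_{\beta'\beta}=-R_{\beta'}^{\mathsf T}BR_\beta,\qquad\tau_{\beta\beta'}=\|T_{\beta'\beta}\|.$$

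Note that $T_{\beta\beta'}=T_{\beta'\beta}^{\mathsf T}$. For $\beta\le\beta'$ with $\tau_{\beta\beta'}>0$, let $\pi_{\beta\beta'}(\zeta,\zeta')$ be the joint law given by Lemma 2 for $T=T_{\beta'\beta}/\tau_{\beta\beta'}$. When $\beta<\beta'$, define $\pi_{\beta'\beta}$ by exchanging its two arguments. When $\beta=\beta'$, average it with the exchanged law. By the two identities in (8), every ordered pair now has the required regression.

Put

$$W_{(\beta,\zeta),(\beta',\zeta')}=\theta^{-2}\,\tau_{\beta\beta'}\,\pi_{\beta\beta'}(\zeta,\zeta'),$$

with the value zero when $\tau_{\beta\beta'}=0$. This matrix is symmetric and has nonnegative entries. By (8) and (12),

$$\sum_{\beta',\zeta'}W_{(\beta,\zeta),(\beta',\zeta')}R_{\beta'}\zeta'=\pi(\zeta)\sum_{\beta'}R_{\beta'}T_{\beta'\beta}\,\zeta=-\pi(\zeta)\,BR_\beta\zeta,$$

and

$$\sum_{\beta',\zeta'}W_{(\beta,\zeta),(\beta',\zeta')}=\theta^{-2}\pi(\zeta)\sum_{\beta'}\|R_{\beta'}^{\mathsf T}BR_\beta\|\le2625\sqrt{m/k}\;\|B\|\,\pi(\zeta).$$

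So (5) holds with $\Lambda=2625\sqrt{m/k}$.

For the readout, fix one $\zeta$ in the support of $\pi$. The corresponding nodes of the $m$ coordinate blocks have vectors $(k+1)^{-1/2}\zeta_1e_j$. After one overall rescaling of $F$, which does not affect (5), their voltages are exactly $x_1,\dots,x_m$.

If $N\ge729m$, choose

$$k=\min\Big(m,\Big\lfloor\log_9\frac N{9m}\Big\rfloor\Big)\ge2.$$

The network then has at most $N$ nodes, and $\Lambda\lesssim1+\sqrt{n/\log(N/n)}$. If $4n\le N<729m$, then $\log(N/n)$ is bounded and (7) gives the same estimate. Lemma 1 now yields the upper bound in (4) and the statement about $H(t)$.

## 5. No network does better

**Proposition.** *Let $N\ge4n$ and $\ell=\log(N/n)$. For every encoding $F$ with at most $N$ nodes there is a Hamiltonian with $0\prec H\preceq I$ such that any $RLC$ network simulating it with encoding $F$ and a carrier $\omega\ge0$ satisfies*

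$$\omega+1\gtrsim\sqrt{n/\ell}.$$

Since $\omega>1$ in the definition of $\omega_*$, this gives the lower bound in (4).

The idea is that the electric and magnetic energies are both positive combinations of squared branch signals. These signals are fixed by $F$, and a random Hamiltonian has almost the same expectation value along all of them. Yet the ratio of the two energy forms must distinguish its high levels from its low levels.

*Proof.* Note that $\ell>1$. We may assume $n\ge c_0\ell$ for a large absolute constant $c_0$, since otherwise $\omega+1\ge1$ suffices. Then $\log N=\ell+\log n$ is a small fraction of $n$.

**Step 1: the two energy forms.** Write $Fx=\mathrm{Re}(E\chi)$, where $E$ is a complex matrix with rows $E_a$, and put $E_0=0$. Let $D\subset\mathbb C^n$ be the set of unit vectors obtained by normalizing the nonzero differences $(E_a-E_b)^\dagger$. Then $|D|\le N^2$. Let

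$$\mathcal P=\mathrm{conv}\{dd^\dagger:d\in D\}.$$

Suppose a network simulates a positive definite $H$ with simple spectrum. Applying (2) to the initial states $\psi(0)$ and $i\psi(0)$ gives

$$KE-iGE\Omega-CE\Omega^2=0.$$

Apply this identity to an eigenvector $u_j$ of $H$ and multiply on the left by $(Eu_j)^\dagger$. The imaginary part gives $(Eu_j)^\dagger G\,Eu_j=0$. As $G\succeq0$, we obtain $GE=0$, and therefore $KE=CE\Omega^2$.

Define

$$Q=E^\dagger CE,\qquad Q'=E^\dagger KE=Q\,\Omega^2. \tag{13}$$

Both matrices are Hermitian, so $Q$ commutes with $\Omega^2$. Hence both are diagonal in the eigenbasis of $H$.

If $Q=0$, then $CE=KE=GE=0$, and connectedness forces $E=0$. Thus $Q$ and $Q'$ are nonzero. By (3), the density matrices

$$\rho=Q/\mathrm{Tr}\,Q,\qquad\rho'=Q'/\mathrm{Tr}\,Q'$$

both belong to $\mathcal P$.

**Step 2: the Hamiltonian.** Fix distinct numbers $\lambda_1,\dots,\lambda_n$, with $\lfloor n/2\rfloor$ of them in $[3/4,1]$ and the rest in $(0,1/4]$. Take

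$$H=U\,\mathrm{diag}(\lambda_j)\,U^\dagger,$$

with $U$ Haar distributed on the unitary group. Let $P$ be the projector onto the upper group of levels.

For an integer $s\ge1$, chosen below as a function of $n$ and $N$, let $\mathcal Z$ be the set of matrices

$$Z=\frac1s\sum_{i=1}^s\big(d_i'd_i'^{\,\dagger}-d_id_i^\dagger\big),\qquad d_i,d_i'\in D.$$

They are traceless. Counting multisets gives

$$|\mathcal Z|\le\binom{N^2+s-1}{s}^2\le e^{2sL},\qquad L=1+\log(1+N^2/s).$$

We use concentration on the unitary group [11]. If a real function $g(U)$ is 1-Lipschitz in the Frobenius norm, then $\Pr(|g-\mathbb Eg|\ge\tau)\le2e^{-cn\tau^2}$ for an absolute $c>0$. By a union bound, any $R\ge2$ such functions all lie within $O(\sqrt{(\log R)/n})$ of their means with probability at least $3/4$.

We apply this to three families:

- The functions $d^\dagger Pd$ are 2-Lipschitz, with mean $\lfloor n/2\rfloor/n$.
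- The $\ell_4$ norms $\|U^\dagger d\|_4$ are 1-Lipschitz, with mean at most $(2/(n+1))^{1/4}$.
- The functions $\mathrm{Tr}(PZ)/\|Z\|_F$, for $Z\neq0$, are 2-Lipschitz, with mean zero.

We can therefore fix $U$, and hence $H$, so that for all $d\in D$ and $Z\in\mathcal Z$,

$$\Big|d^\dagger Pd-\frac{\lfloor n/2\rfloor}n\Big|\lesssim\sqrt{\frac{\log N}n}, \tag{14}$$

$$\kappa:=\max_{d\in D}\|U^\dagger d\|_4^2\lesssim\frac1{\sqrt n}+\frac{\log N}n, \tag{15}$$

$$|\mathrm{Tr}(PZ)|\lesssim\|Z\|_F\sqrt{sL/n}. \tag{16}$$

This choice does not depend on the network or on the carrier.

**Step 3: the energy forms must differ.** Put

$$\varepsilon=\frac1{\omega+1},\qquad\Delta=\rho'-\rho,\qquad p=\mathrm{Tr}(P\rho),\qquad p'=\mathrm{Tr}(P\rho').$$

By (14), for $c_0$ large both $p$ and $p'$ lie in $[1/4,3/4]$. By (13),

$$\log\frac{p'}{1-p'}-\log\frac p{1-p}\ge2\log\frac{\omega+3/4}{\omega+1/4}\ge\varepsilon.$$

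The derivative of $\log\frac p{1-p}$ is at most $16/3$ on that interval. Hence

$$\mathrm{Tr}(P\Delta)\ge\tfrac3{16}\,\varepsilon. \tag{17}$$

If $N>n^2$, then $\log N\le2\ell$. Since $\rho,\rho'\in\mathcal P$, (14) gives $\mathrm{Tr}(P\Delta)\lesssim\sqrt{\ell/n}$, and (17) completes the proof. In this case (15) and (16) are not needed.

From now on let $N\le n^2$, so that $\kappa^2\lesssim1/n$ by (15).

**Step 4: their difference has small Frobenius norm.** Let $\rho_j$ and $\rho_j'$ be the eigenvalues of $\rho$ and $\rho'$ on $u_j$. Because $\rho\in\mathcal P$, the Cauchy–Schwarz inequality gives

$$\|\rho\|_F^2\le\max_{d\in D}d^\dagger\rho\,d=\max_{d\in D}\sum_j\rho_j|u_j^\dagger d|^2\le\kappa\,\|\rho\|_F.$$

Thus $\|\rho\|_F\le\kappa$, and likewise $\|\rho'\|_F\le\kappa$.

By (13),

$$\rho_j'=\rho_j\,\frac{(\omega+\lambda_j)^2}{\sum_l\rho_l(\omega+\lambda_l)^2}.$$

The numerator and denominator of the fraction both lie in $[\omega^2,(\omega+1)^2]$. Therefore $|\rho_j'-\rho_j|\le2\varepsilon\max(\rho_j,\rho_j')$, and

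$$\|\Delta\|_F^2\le8\varepsilon^2\kappa^2\lesssim\varepsilon^2/n. \tag{18}$$

**Step 5: sampling.** We use Maurey's empirical method, in the localized form familiar from estimates of Gaussian widths [12]. Write $\rho$ and $\rho'$ as convex combinations of the matrices $dd^\dagger$, and draw $s$ independent samples from each. This gives a random $Z\in\mathcal Z$ with

$$\mathbb EZ=\Delta,\qquad\mathbb E\|Z\|_F^2\le\|\Delta\|_F^2+2/s.$$

Average (16) over $Z$ and use (17) and (18). For an absolute constant $c_3$,

$$\varepsilon^2\le c_3\,\frac{sL}{n^2}\,\varepsilon^2+c_3\,\frac Ln. \tag{19}$$

Now take $s=\lceil\gamma n^2/\ell\rceil$, where $\gamma\in(0,1)$ is a small absolute constant, and take $c_0\ge1/\gamma$. Then $s\le2\gamma n^2/\ell$. Since $N^2=n^2e^{2\ell}$,

$$L\le\big(5+\log(1/\gamma)\big)\,\ell,\qquad\frac{sL}{n^2}\le2\gamma\big(5+\log(1/\gamma)\big).$$

The constant $c_3$ does not depend on $\gamma$ or $c_0$. We may thus choose $\gamma$ so that $c_3sL/n^2\le1/2$. Then (19) gives $\varepsilon^2\lesssim\ell/n$, as claimed. ∎

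## 6. The circuit for a qubit

We write out the four-subnode member of the family for $H=\xi_0I+\sum_{j=1}^3\xi_j\sigma_j$, with $\xi=(\xi_1,\xi_2,\xi_3)$. In this case

$$\Omega^2=\eta_0I+\sum_{j=1}^3\eta_j\sigma_j,\qquad\eta_0=(\omega+\xi_0)^2+|\xi|^2,\qquad\eta_j=2(\omega+\xi_0)\xi_j.$$

Take eight nodes $(j,p)$, with $j=1,2$ and $p\in\{\pm1,\pm i\}$. Node $(j,p)$ has voltage $\mathrm{Re}(p\chi_j)$ and a unit capacitor to ground. For each $p$, the inductors are as follows.

| Ends | Inverse inductance |
|---|---|
| $(1,p)$ and $(2,-p\,\mathrm{sgn}\,\eta_1)$ | $\lvert\eta_1\rvert$ |
| $(1,p)$ and $(2,\,ip\,\mathrm{sgn}\,\eta_2)$ | $\lvert\eta_2\rvert$ |
| $(1,p)$ and ground | $\eta_0+\eta_3-\lvert\eta_1\rvert-\lvert\eta_2\rvert$ |
| $(2,p)$ and ground | $\eta_0-\eta_3-\lvert\eta_1\rvert-\lvert\eta_2\rvert$ |

A zero value means that the inductor is absent. Substitution gives $KE=E\Omega^2$. The inductances to ground are positive whenever $\omega+\xi_0>(\sqrt3+\sqrt2)|\xi|$.

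The second row of the table takes the place of the gyrator in [1]. The circuit is exact for all $\xi$, including the case $\xi_2\xi_3\ne0$, in which $\mathrm{Re}\,H$ and $\mathrm{Im}\,H$ do not commute.

## 7. Conclusion and final observations

Positive inductors and capacitors simulate every finite-dimensional Schrödinger evolution exactly, and (4) gives the resources this requires. In units of $\|H\|$, the optimal carrier is as follows.

| Number of nodes | Optimal carrier |
|---|---|
| $4n\le N=O(n)$ | $\Theta(\sqrt n)$ |
| $N=n^{\alpha}$, with fixed $\alpha>1$ | $\Theta(\sqrt{n/\log n})$ |
| $N=e^{\Omega(n)}$ | $\Theta(1)$ |

The same dependence on $n$ and $N$ appears in the approximation of the Euclidean ball by polytopes with $N$ vertices [13].

The carrier measures how many oscillations the circuit must sustain per unit of quantum time. For $q$ qubits, $n=2^q$, so a universal $RLC$ simulator with $2^{O(q)}$ nodes needs at least of order $2^{q/2}/\sqrt q$ oscillations. This cost comes in addition to the exponential number of nodes. With ideal transformers any positive definite $K$ is available, and $2n$ nodes suffice at every $\omega>1$. The theorem therefore also quantifies what is lost by giving up the general multiport elements allowed in [1].

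The result concerns exact simulation, a fixed encoding and the worst Hamiltonian. Particular Hamiltonians can be much cheaper: with (7), the carrier need only be a constant multiple of the largest absolute row sum of $H$. We have not optimized the constants, and the blocks of Lemma 3 are obtained probabilistically. The range $N<4n$ and the corresponding trade-off for approximate simulation are not settled here.
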